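\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Convergence and non-convergence of solutions to the sixth-order convective
Cahn-Hilliard equation on domains of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

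\begin{document}
\maketitle

\begin{abstract}
We study the sixth-order convective Cahn-Hilliard equation with deposition rate $\de$ on a
circle of length $L$. Rybka and Wheeler proved that all solutions stabilise if $L$ avoids a
null set and $\de$ is below an unspecified threshold. We prove stabilisation for every $L$,
with rates and an exact count of the steady states, whenever
$|\de|\le (2+L)^{-p_0}e^{-\sqrt2L/4}$, where $p_0$ is an absolute constant. The exponent
$\sqrt2/4$ is optimal for the count. Exponential smallness is also necessary for
stabilisation: for all small $\de\neq0$ and all $L\ge C\log(1/|\de|)$ we construct a
travelling wave with zero mean and non-zero speed.
\end{abstract}

\section{Introduction}

Savina {\it et al.}\ \cite{savina} derived a thin-film model for the faceting of a crystal
surface that grows by deposition and relaxes by surface diffusion. In one space dimension
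the slope $u$ of the surface satisfies
\begin{equation}\label{hcch}
\begin{array}{ll}
u_t=\frac\de2(u^2)_x+\partial_x^4\big(u_{xx}-W'(u)\big)&\hbox{in }\bT\times\bR_+,\\
u(x,0)=u_0(x)&\hbox{for }x\in\bT.
\end{array}
\end{equation}
Here $\bT=\bR/L\bZ$, $W(u)=\frac14(u^2-1)^2$, and $\de$ is the deposition rate. Being the
slope of a periodic graph, $u$ has zero mean. We write $\dot L^2$ and $\dot H^l$ for the
subspaces of $L^2(\bT)$ and $H^l(\bT)$ with zero mean. The substitution $u\mapsto-u$ changes
the sign of $\de$. For $\de=0$ the equation is the $H^{-2}$-gradient flow of
\[
\cF(u)=\int_\bT\Big(\frac12u_x^2+W(u)\Big)\,dx .
\]

Steady states of the equation were examined by asymptotic and numerical methods in
\cite{KEMW}. Well-posedness and the existence of a global attractor were proved in
\cite{KR,KNR}, and the simulations in \cite{KNR} indicate that solutions stabilise when
$\de$ is small. The work closest to ours is that of Rybka and Wheeler
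\cite[Theorem 1.1]{RW}. They proved that there is a null set $E\subset\bR_+$ such that for
each $L\notin E$ all solutions converge to steady states, provided $|\de|<\de_2(L)$. Their
set $E$ contains $2\pi\bN$, and the rest of it comes from Sard's theorem. No estimate of
$\de_2(L)$ is given. The same strategy has since been applied to a model of
Langmuir-Blodgett films \cite{MRW}, again outside an exceptional set of lengths.

Our first result removes the exceptional set and estimates the threshold.

\begin{theorem}\label{th-main}
There is an absolute constant $p_0$ with the following property. Let $L>0$ be arbitrary, set
$n=\lceil L/2\pi\rceil-1$, and suppose that
\begin{equation}\label{small}
|\de|\le(2+L)^{-p_0}\,e^{-\sqrt2L/4}.
\end{equation}
(a) The steady states of \eqref{hcch} with zero mean are $0$ and the translates of $n$ odd
functions $v^\de_1,\dots,v^\de_n$. The principal period of $v_k^\de$ is $L/k$.\\
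(b) For every $u_0\in\dot L^2$ the solution converges to a steady state $\bar u$ in
$\dot H^l$, for all $l\in\bN$, as $t\to\infty$. The convergence is exponential, except
possibly when $L\in2\pi\bN$ and $\bar u=0$. In that case $\|u(t)\|_{H^l}=O(t^{-1/2})$.
\end{theorem}

One would like to replace \eqref{small} by a condition that does not involve $L$, or at
least by a power of $L$. Our second result shows that this is impossible. By a
\emph{travelling wave} we mean a solution $u(x-\omega t)$ with $\omega\ne0$, whose profile
is smooth, non-constant, $L$-periodic and of zero mean. Such a solution has no limit as
$t\to\infty$.

\begin{theorem}\label{th-wave}
(a) Let $0<s<\frac14$ and $|\de|=e^{-\sqrt2sL}$. For all large $L$ there are two steady
states with zero mean and principal period $L$ which are not translates of each other.\\
(b) There is $s_0\in(0,s_1)$, where $s_1=\frac{13}{118}$, with the following property. If
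$I\subset(s_0,s_1)$ is compact and $L$ is large enough, then \eqref{hcch} has a travelling
wave whenever $|\de|=e^{-\sqrt2sL}$ with $s\in I$.\\
(c) There are $\de_0,C_0>0$ such that \eqref{hcch} has a travelling wave for all
$0<|\de|<\de_0$ and all $L\ge C_0\log(1/|\de|)$.
\end{theorem}

By part (a), Theorem \ref{th-main} becomes false if $\sqrt2/4$ is replaced by any smaller
number. Together the two theorems give the length scale at which stabilisation is lost.

\begin{corollary}\label{cor}
Let $L_*(\de)$ be the infimum of those $L$ for which some solution of \eqref{hcch} with data
in $\dot L^2$ does not converge. Then
\[
2\sqrt2\le\liminf_{\de\to0}\frac{L_*(\de)}{\log(1/|\de|)}
\le\limsup_{\de\to0}\frac{L_*(\de)}{\log(1/|\de|)}\le\frac{59\sqrt2}{13}.
\]
\end{corollary}

We do not determine the exact constant here, and we make no claim about the stability of the
waves. The two-dimensional model is not considered.

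Let us describe the method. The proof in \cite{RW} combines abstract theorems of
Carvalho-Langa-Robinson and Hale-Raugel. We use neither of them, and construct a Lyapunov
functional for $\de\neq0$ instead. The main obstacle is that the steady state equation is
exponentially ill-conditioned for large $L$. In Section \ref{s-ss} we integrate it once with
the help of the quantities $1-u^2\pm\sqrt2u_x$, which are familiar from the Miura
transformation \cite{miura} and from the Bogomolny (or Modica-Mortola) decomposition of
$\cF$. The integration costs a factor $e^{\sqrt2L/4}$, and all later estimates cost only
powers of $L$. For $\de=0$ the count of equilibria is classical, cf.\ Zheng \cite{zheng} for
the Neumann problem. What we need is a quantitative form of it.

In Section \ref{s-lyap} we regard the convective term as a one-form. By the reflection
symmetry it is exact on each circle of equilibria, and also on a two-dimensional disc that
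contains the small equilibria. This allows us to correct $\cF$, uniformly as $L$ crosses
$2\pi\bN$. Convergence is deduced in Section \ref{s-conv} by \L ojasiewicz's argument. See
\cite{RH} for its use in the Cahn-Hilliard equation and \cite{CHJ} for the angle condition
that replaces the gradient structure.

Theorem \ref{th-wave} is proved in Section \ref{s-wave}. We glue arcs of steady states in
the manner of Carr and Pego \cite{CP}, and balance the attraction of neighbouring kinks
against convection. Humps of logarithmic width in antikinks on the line, which result from
such a balance, were found by formal asymptotics in \cite{KEMW}. For the fourth-order
equation, see \cite{EB} for formal kink dynamics and \cite{TALT} for a numerical study of
travelling and time-periodic states. Our wave is an asymmetric arrangement of eight kinks.

\paragraph{A note on notation.}
We write $\IP\cdot\cdot$ for the inner product of $L^2(\bT)$ and $P$ for the projection onto
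$\dot L^2$. The operator $\partial^{-1}$ gives the primitive with zero mean, and
$\|u\|_{H^l}=\|\partial^lu\|_{L^2}$ for $u$ with zero mean and $l\in\bZ$. The shift is
$\tau_\theta u=u(\cdot+\theta)$. For $k\ge1$ let $q_k=2\pi k/L$, let $\Pi_k$ be the
orthogonal projection onto the span of $\cos q_kx$ and $\sin q_kx$, and let
$\alpha_k(u)=\|\Pi_ku\|_\infty$. Note that $\alpha_k(u)\le2\|u\|_\infty$.

In Sections \ref{s-ss} and \ref{s-lyap} we assume $L\ge2$ and put
\[
K=e^{\sqrt2L/4}.
\]
There $C$ is an absolute constant, and $A\lesssim B$ means $A\le L^pB$ with an absolute
exponent $p$. In particular the Poincar\'e and Sobolev constants that we use are
$\lesssim1$. We shall fix three small numbers $r$, $\rho$, $\eta$, in this order, each of
the form $L^{-p}$. The exponent hidden in $\lesssim$ may depend on one of them only after it
has been fixed.

\section{Steady and almost steady states of \texorpdfstring{\eqref{hcch}}{(1.1)}}\label{s-ss}

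For $u\in\dot H^4$ we set
\[
m(u)=-u''+u^3-u,\qquad\mu(u)=Pm(u),\qquad N(u)=\tfrac12\partial^{-3}P(u^2),\qquad
R(u)=\mu(u)-\de N(u).
\]
Then \eqref{hcch} reads
\begin{equation}\label{flow}
u_t=-\partial^4R(u),
\end{equation}
and the steady states are the zeros of $R:\dot H^4\to\dot H^2$. The maps $\mu$ and $N$
commute with shifts and with the reflection $u(x)\mapsto-u(-x)$. Moreover,
\begin{equation}\label{Nlip}
\|N(u)-N(v)\|_{H^2}\lesssim(\|u\|_\infty+\|v\|_\infty)\|u-v\|_\infty .
\end{equation}
Our aim in this section is to describe all $u$ for which $R(u)$ is small.

\subsection{The case \texorpdfstring{$\de=0$}{delta = 0}}

Let $h$ be a primitive of $u$. It is periodic, because $u$ has zero mean. We define
\[
A_\pm=1-u^2\pm\sqrt2u',\qquad E_\pm=\frac{e^{\mp\sqrt2h}}{\int_\bT e^{\mp\sqrt2h}\,dx},\qquad
\cD_\pm(u)=A_\pm-E_\pm\int_\bT(1-u^2)\,dx ,
\]
and call $\cD=(\cD_+,\cD_-)$ the \emph{defect}. None of these depends on the choice of $h$.

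\begin{lemma}\label{l-id}
For every $u\in\dot H^4$ we have
\begin{equation}\label{miura}
\big(e^{\pm\sqrt2h}A_\pm\big)'=\mp\sqrt2\,m(u)\,e^{\pm\sqrt2h}
\end{equation}
and
\begin{equation}\label{mult}
m(u)=\mu(u)-\IP{\mu(u)}{E_+},\qquad\|m(u)\|_\infty\le2\|\mu(u)\|_\infty,\qquad
\|u\|_\infty^2\le1+2\|\mu(u)\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
We compute $A_\pm'\pm\sqrt2uA_\pm=\pm\sqrt2(u''+u-u^3)$, which is \eqref{miura}. Integration
over $\bT$ gives $\IP{m(u)}{E_\pm}=0$. Since $m(u)-\mu(u)$ is constant and $E_+$ is a
probability density, the first two claims in \eqref{mult} follow. At a maximum point of
$|u|$ we have $|u|(u^2-1)\le\|m(u)\|_\infty$, which gives the third.
\end{proof}

In particular, $\mu(u)=0$ implies $u''=u^3-u$ and $\cD(u)=0$. The non-constant periodic
solutions of this ODE are the translates of the odd functions $U_c$, $0<c<1$, which satisfy
\begin{equation}\label{Uc}
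2(U_c')^2=(1-U_c^2)^2-c^2,\qquad U_c'(0)>0,\qquad\max U_c=\sqrt{1-c}.
\end{equation}
The substitution $U_c=\sqrt{1-c}\,\sin\phi$ shows that the principal period is
\[
T(c)=4\sqrt2\int_0^{\pi/2}\frac{d\phi}{\sqrt{\cos^2\phi+c(1+\sin^2\phi)}} .
\]
From this formula we read off, for $0<c\le1$,
\begin{equation}\label{period}
T(1)=2\pi,\qquad T(c)\le\frac{2\pi}{\sqrt c},\qquad-cT'(c)\ge\frac12,\qquad
T(c)\sim2\sqrt2\log\frac1c\quad\hbox{as }c\to0 .
\end{equation}
For the third property we differentiate and keep only the range $\pi/2-\phi\le\sqrt c$.
There the radicand is at most $3c$, so $-cT'(c)\ge2\sqrt2/3^{3/2}>1/2$. It follows that
$T(c)\ge2\pi+\frac12(1-c)$.

Thus the non-zero steady states for $\de=0$ are the translates of
\[
v_k=U_{c_k},\qquad T(c_k)=L/k,\qquad k=1,\dots,n .
\]
Their amplitudes decrease with $k$, and
\begin{equation}\label{ampl}
1-q_k^2\le\|v_k\|^2_\infty\le4\pi(q_k^{-1}-1).
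\end{equation}
On $[0,L/2k]$ the function $v_k$ is concave, with its maximum at the midpoint. Comparing it
with a tent function and using $8/\pi^2>4/5$, we find
\begin{equation}\label{fourier}
\Pi_kv_k=\alpha_k(v_k)\sin q_kx,\qquad\alpha_k(v_k)\ge\tfrac45\|v_k\|_\infty,\qquad
\Pi_jv_k=0\quad\hbox{for }j<k .
\end{equation}

The next lemma is the only source of the exponential factor in \eqref{small}.

\begin{lemma}\label{l-defect}
Let $u,v\in\dot H^4$ satisfy $\|\mu(u)\|_\infty\le1/L$ and $\|u-v\|_\infty\le1/L$. Then
\begin{align*}
\|\cD(u)\|_\infty&\lesssim K\|\mu(u)\|_\infty,\\
\|\cD(u)-\cD(v)\|_\infty&\lesssim
K\big(\|\mu(u)-\mu(v)\|_\infty+\|\mu(v)\|_\infty\|u-v\|_\infty\big).
\end{align*}
\end{lemma}
\begin{proof}
Since $\cD_-(u)=\cD_+(-u)$, it suffices to treat $\cD_+$. Take any $x_0$ and work on the
period $|x-x_0|\le L/2$. By \eqref{miura}, $A_+$ is the sum of a multiple of $E_+$ and of
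\[
B(x)=-\sqrt2\int_{x_0}^xm(u)(y)\,e^{\sqrt2(h(y)-h(x))}\,dy .
\]
Since $\cD_+=A_+-E_+\int A_+$, we obtain
\begin{equation}\label{DB}
\cD_+(u)=B-E_+\int_{x_0-L/2}^{x_0+L/2}B\,dx .
\end{equation}
By \eqref{mult} we have $|h'|\le1+1/L$. In particular $E_+$ is a probability density with a
uniformly Lipschitz logarithm, so $E_+\le C$. We now choose $x_0$ to be a minimum point of
$h$. For $y$ between $x_0$ and $x$,
\[
2\big(h(y)-h(x)\big)\le\big(h(y)-h(x)\big)+\big(h(y)-h(x_0)\big)
\le\Big(1+\frac1L\Big)\frac L2 .
\]
Hence the exponential in $B$ is at most $2K$, and the first estimate follows.

For the second we write \eqref{DB} for $v$ with the same $x_0$. When $u$ is replaced by $v$,
the density $E_+$ and the exponential in $B$ are multiplied by factors
$1+O(L\|u-v\|_\infty)$. Furthermore, \eqref{mult} gives
\[
\|m(u)-m(v)\|_\infty\le2\|\mu(u)-\mu(v)\|_\infty+CL\|\mu(v)\|_\infty\|u-v\|_\infty .
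\]
It remains to subtract the two formulae.
\end{proof}

The defect controls the distance to the steady states with only a polynomial loss.

\begin{lemma}\label{l-stab}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $0<a\le1$ and
$u\in\dot H^4$ satisfy $\|u\|_\infty\ge a$ and
$\nu:=\|\cD(u)\|_\infty\le\epsilon_0a^4L^{-2}$. Then for some $k\in\{1,\dots,n\}$ and
$\theta\in\bR$,
\[
\|u-\tau_\theta v_k\|_{C^1}\le CL^2a^{-4}\nu .
\]
\end{lemma}
\begin{proof}
We normalise $h$ by $\int e^{\sqrt2h}=\int e^{-\sqrt2h}$. Then
$A_\pm=ce^{\mp\sqrt2h}+\cD_\pm$ with the same constant $c$ for both signs. Hence
\begin{equation}\label{star}
|u^2+c\cosh\sqrt2h-1|\le\nu,\qquad|\sqrt2u'+c\sinh\sqrt2h|\le\nu .
\end{equation}
Evaluating the first inequality at a zero of $u$ and at a maximum of $|u|$, we get
$0<c\le1-a^2/2$.

{\it Step 1.} Suppose that \eqref{star} holds for some $c\in(0,1-a^2/4]$ and some $\nu$ for
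which $\nu/a^2$ is below a small absolute constant. We claim that there are an integer
$k\ge1$ and $\theta\in\bR$ such that
\begin{equation}\label{claim}
|kT(c)-L|+\|u-\tau_\theta U_c\|_{C^1([0,L])}\le CL\nu/a^2 .
\end{equation}
In the $(h,u)$-plane consider the convex function $\cH=u^2+c\cosh\sqrt2h$ and the vector
field $Y=(u,-\frac c{\sqrt2}\sinh\sqrt2h)$. The oval $\{\cH=1\}$ is a periodic orbit
$\Gamma$ of $Y$. Its second component solves $u''=u^3-u$ and has maximum $\sqrt{1-c}$, so we
may take it to be $U_c$. The principal period of $\Gamma$ is $T(c)$. Within unit distance of
the oval, $Y$ and $DY$ are bounded by absolute constants. On the set $\{|\cH-1|\le\nu\}$ we
have
\[
|\nabla\cH|^2=4|Y|^2=2\big(\cH^2-c^2+u^4+2u^2(1-\cH)\big)\ge a^2/4 .
\]
Following gradient lines of $\cH$, we see that the closed curve $\zeta(x)=(h(x),u(x))$ stays
within $2\nu/a$ of the oval. The oval is convex and has curvature at most $C/a$, so the
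nearest point projection onto it is smooth in a neighbourhood of width $a/C$. We can
therefore write
\[
\zeta(x)=\Gamma(\vartheta(x))+e(x),\qquad e\cdot\Gamma'(\vartheta)=0,\qquad|e|\le2\nu/a,
\]
with $\vartheta\in C^1(\bR)$. Differentiation of the orthogonality relation yields
$\vartheta'(|\Gamma'|^2-e\cdot\Gamma'')=\zeta'\cdot\Gamma'$. Here
$\zeta'=Y(\zeta)+O(\nu)=\Gamma'+O(\nu/a)$, $|\Gamma''|\le C|\Gamma'|$ and
$|\Gamma'|\ge a/4$. Thus $\vartheta'=1+O(\nu/a^2)$. Since $\zeta$ is $L$-periodic,
$\vartheta(L)-\vartheta(0)=kT(c)$ for an integer $k\ge1$. This proves \eqref{claim} with
$\theta=\vartheta(0)$.

{\it Step 2.} For the original $c$ we have $T(c)\ge2\pi+a^2/4$. If $\epsilon_0$ is small,
then \eqref{claim} gives $L/k>2\pi$, that is, $k\le n$. By \eqref{period},
$|\log c-\log c_k|\le CL\nu/a^2$. Consequently $c_k\le1-a^2/4$, and \eqref{star} holds with
$c_k$ in place of $c$ and $CL\nu/a^2$ in place of $\nu$. A second application of Step 1
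finishes the proof.
\end{proof}

\subsection{The case of small \texorpdfstring{$\de$}{delta}}

By \eqref{Nlip} and \eqref{mult} we have $\|N(u)\|_{H^2}\lesssim1+\|\mu(u)\|_{H^2}$. Hence,
if $r$ is small enough and $|\de|\le r$, then for all $u\in\dot H^4$
\begin{equation}\label{apriori}
\|\mu(u)\|_\infty\lesssim\|R(u)\|_{H^2}+|\de|,\qquad
\|u\|_\infty^2+\|N(u)\|_{H^2}\lesssim1+\|R(u)\|_{H^2}.
\end{equation}

We begin with a neighbourhood of zero. Let $\kappa$ be a positive integer nearest to
$L/2\pi$. Then
\begin{equation}\label{gap}
|q_j-1|\ge\pi/L\qquad\hbox{for }j\ne\kappa .
\end{equation}

\begin{lemma}\label{l-zero}
If $r$ is small enough and $|\de|\le r$, then there is a smooth map $\Phi$ from the disc
$\{z\in\operatorname{Rg}\Pi_\kappa:\|z\|_\infty<20r\}$ to $\dot H^4$ with the following
properties.\\
(a) $\Phi$ commutes with shifts and the reflection, $\Phi(0)=0$, $\Pi_\kappa\Phi(z)=z$,
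$\|\Phi(z)\|_\infty\le1$ and $\|D\Phi(z)\xi\|_\infty\lesssim\|\xi\|_\infty$.\\
(b) $R(\Phi(z))=\beta(\|z\|_\infty)z$, where $\beta$ is analytic, $\beta(0)=q_\kappa^2-1$ and
$\alpha\le\beta'(\alpha)\le2\alpha$ for $0\le\alpha\le10r$.\\
(c) If $\|u\|_\infty\le2r$, then $\|u-\Phi(\Pi_\kappa u)\|_{C^1}\lesssim\|R(u)\|_{H^2}$.
\end{lemma}
\begin{proof}
Write $R(u)=\cL_0u+S(u)$ with $\cL_0=-\partial^2-1$, and let $Q=I-\Pi_\kappa$. By
\eqref{gap} the operator $\cL_0^{-1}Q$ has norm $\lesssim1$ from $L^\infty$ to $C^1$. For
complex-valued $u,v$ bounded by $40r$,
\begin{equation}\label{Slip}
\|S(u)-S(v)\|_\infty\lesssim r(\|u\|_\infty+\|v\|_\infty)\|u-v\|_\infty .
\end{equation}
For small $r$ the contraction principle therefore solves $\Psi=-\cL_0^{-1}QS(z+\Psi)$ for
all complex $z$ with $\|z\|_\infty<20r$. The solution is analytic in $z$, respects the
symmetries, is smooth in $x$ and satisfies $\|\Psi(z)\|_\infty\lesssim r\|z\|_\infty^2$. We
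set $\Phi(z)=z+\Psi(z)$, and (a) follows.

If $z=\alpha\sin q_\kappa x$, then $R(\Phi(z))$ is odd and lies in
$\operatorname{Rg}\Pi_\kappa$, so it equals $\beta(\alpha)z$. We have
$\Pi_\kappa S(z)=\frac34\alpha^2z$. Thus \eqref{Slip} yields
\[
\big|\beta(\alpha)-(q_\kappa^2-1)-\tfrac34\alpha^2\big|\lesssim r^2|\alpha|^2
\qquad\hbox{for complex }|\alpha|<20r ,
\]
and (b) follows from Cauchy's estimate. Finally, for $z=\Pi_\kappa u$ we have
\[
u-\Phi(z)=\cL_0^{-1}Q\big(R(u)-S(u)+S(\Phi(z))\big).
\]
By \eqref{Slip} the terms containing $S$ can be absorbed on the left, which gives (c).
\end{proof}

We now fix $r$, requiring also that $r\le1/100$ and $r^2<\pi/L$. Let $n'$ be the number of
indices $k$ with $\|v_k\|_\infty\ge r$. These indices are $1,\dots,n'$. By \eqref{ampl} and
\eqref{gap},
\begin{equation}\label{alt}
\hbox{either}\quad n'=n,\qquad\hbox{or}\quad\kappa=n=n'+1\ \hbox{ and }\ 0<1-q_\kappa^2<r^2 .
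\end{equation}

\begin{lemma}\label{l-inj}
If $\rho$ is small enough, then the following holds for each $k\le n'$. Whenever
$u,v\in\dot H^4$ lie within $C^1$-distance $\rho$ of $v_k$ and $\IP{u-v}{\cos q_kx}=0$, we
have $\|u-v\|_{C^1}\lesssim\|\cD(u)-\cD(v)\|_\infty$.
\end{lemma}
\begin{proof}
Let $w=u-v$. We apply Lemma \ref{l-stab} with $a=r/2$ to $v_k+tw$ and let $t\downarrow0$.
For small $t$ the index supplied by that lemma must be $k$, and the shift is $O(t)$ modulo
$L/k$. Dividing by $t$ and passing to a subsequence, we find $\theta_0\in\bR$ with
\[
\|w-\theta_0v_k'\|_{C^1}\lesssim\|D\cD(v_k)w\|_\infty .
\]
Testing $w-\theta_0v_k'$ with $\cos q_kx$ and using \eqref{fourier}, we get the same bound
for $|\theta_0|$, and hence for $\|w\|_{C^1}$. On the set $\{\|u\|_\infty\le2\}$ we have
$E_\pm\le C$, and the second derivative of $\cD:C^1\to C^0\times C^0$ is $\lesssim1$. So
$\|\cD(u)-\cD(v)-D\cD(v_k)w\|_\infty\lesssim\rho\|w\|_{C^1}$, which can be absorbed.
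\end{proof}

We fix $\rho$, with $\rho\le\min\{r/10,1/(2L)\}$. We call $u\in\dot H^4$ \emph{slow} if
$\|R(u)\|_{H^2}\le\eta/K$. Given the steady states $v_k^\de$ constructed below, we set
\[
\pi_0u=\Phi(\Pi_\kappa u),\qquad\qquad
\pi_ku=\tau_\theta v_k^\de\quad\hbox{if }\ \Pi_ku=\alpha_k(u)\sin q_k(x+\theta),\quad
1\le k\le n' .
\]
The map $\pi_0$ is defined and smooth where $\alpha_\kappa(u)<20r$, and $\pi_k$ where
$\alpha_k(u)>0$.

\begin{proposition}\label{p-slow}
If $\eta$ is small enough and $|\de|\le\eta/K$, then the conclusion of Theorem
\ref{th-main}(a) holds, with $\|v_k^\de-v_k\|_{C^1}\le\rho$ for $k\le n'$. Every slow $u$ is
of exactly one of the following types:
\begin{quote}
type $0$: \ $\|u\|_\infty\le2r$, and $\alpha_j(u)<r/4$ for all $j\le n'$;

type $k\in\{1,\dots,n'\}$: \ $\alpha_k(u)>r/2$, and $\alpha_j(u)<r/4$ for all $j<k$.
\end{quote}
If $u$ is slow and of type $k\in\{0,\dots,n'\}$, then
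\begin{equation}\label{err}
\|u-\pi_ku\|_{C^1}\lesssim K\|R(u)\|_{H^2}.
\end{equation}
\end{proposition}
\begin{proof}
{\it Step 1.} By \eqref{apriori} and Lemma \ref{l-defect}, every slow $u$ satisfies
\begin{equation}\label{slowD}
\|\mu(u)\|_\infty\lesssim\eta/K,\qquad\|\cD(u)\|_\infty\lesssim\eta .
\end{equation}
If $u,v$ are slow and satisfy the hypotheses of Lemma \ref{l-inj}, then that lemma, Lemma
\ref{l-defect} and \eqref{Nlip} give
$\|u-v\|_{C^1}\lesssim K\|R(u)-R(v)\|_{H^2}+\eta\|u-v\|_\infty$. For small $\eta$ we
conclude that
\begin{equation}\label{inverse}
\|u-v\|_{C^1}\lesssim K\|R(u)-R(v)\|_{H^2}.
\end{equation}

{\it Step 2.} Fix $k\le n'$. Consider the set of $\de\in[-\eta/K,\eta/K]$ for which $R$ has
an odd zero $v$ with $\|v-v_k\|_{C^1}\le\rho$. It contains $0$. It is closed, because such
zeros are bounded in $H^5$. It is also relatively open. Indeed, Lemma \ref{l-inj} and
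\eqref{slowD} give $\|v-v_k\|_{C^1}\lesssim\eta$, so this distance is less than $\rho/2$.
Applying \eqref{inverse} to $v+tw$ and $v$, we see that $DR(v)$ is injective on odd
functions. As a compact perturbation of $-\partial^2$, it is then an isomorphism between the
odd subspaces of $\dot H^4$ and $\dot H^2$, and the implicit function theorem applies.

Thus an odd zero $v_k^\de$ exists for all $|\de|\le\eta/K$. Estimate \eqref{inverse} for
$v_k^\de$ and $\tau_{L/k}v_k^\de$ shows that these two functions coincide. Since
$\Pi_kv^\de_k\neq0$ by \eqref{fourier}, the principal period is $L/k$.

{\it Step 3.} Let $u$ be slow. If $\|u\|_\infty<r/10$, then $u$ is of type $0$. Otherwise
\eqref{slowD} and Lemma \ref{l-stab} give $\|u-\tau_{\theta'}v_k\|_{C^1}\lesssim\eta$ for
some $k\le n$ and some $\theta'$. By \eqref{fourier}, $u$ is of type $0$ if $k>n'$, and of
type $k$ if $k\le n'$. For type $0$, estimate \eqref{err} follows from Lemma
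\ref{l-zero}(c). For type $k\ge1$, \eqref{fourier} shows that the phase $\theta$ in the
definition of $\pi_ku$ satisfies $|\theta-\theta'|\lesssim\eta$ modulo $L/k$. So
\eqref{inverse} applies to $\tau_{-\theta}u$ and $v_k^\de$, and gives \eqref{err}.

{\it Step 4.} By \eqref{err}, a steady state of type $k\ge1$ is a translate of $v_k^\de$,
and a non-zero steady state of type $0$ has the form $\Phi(z)$ with
$\beta(\|z\|_\infty)=0$.

If $n'<n$, then by \eqref{alt} and Lemma \ref{l-zero}(b) the function $\beta$ has exactly
one zero $\alpha_*$ in $[0,10r]$, and $0<\alpha_*<2r$. We set
$v_n^\de=\Phi(\alpha_*\sin q_nx)$. By Lemma \ref{l-zero}(a) it is odd and has principal
period $L/n$.

If $n'=n$, then by Step 3 a steady state of type $0$ has $\|u\|_\infty<r/10$. Were it
non-zero, Lemma \ref{l-zero}(b) would give $0<1-q_\kappa^2<r^2/25$. Then $\kappa\le n$, and
\eqref{ampl} would yield $\|v_\kappa\|^2_\infty\le4\pi(1-q_\kappa^2)<r^2$. This contradicts
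$n'=n$.
\end{proof}

We now fix $\eta$. We may assume that every slow $u$ satisfies $\|u\|_\infty\le2$.

\section{A Lyapunov functional for \texorpdfstring{\eqref{hcch}}{(1.1)}}\label{s-lyap}

The derivative of $\cF$ is $\mu$, but $N$ is not the derivative of a functional. We shall
replace it by one, making an error that is proportional to $R(u)$.

\begin{proposition}\label{p-lyap}
There is an absolute exponent $p_1$ such that for $L\ge2$ and $|\de|\le L^{-p_1}/K$
Proposition \ref{p-slow} applies and the following holds. There is a smooth, shift-invariant
functional $V$ on $\dot H^1$, with bounded sublevel sets, such that
\begin{equation}\label{angle}
|DV(u)\xi-\IP{R(u)}\xi|\le\tfrac12\|R(u)\|_{H^2}\|\xi\|_{H^{-2}}
\qquad\hbox{for all }u\in\dot H^4,\ \xi\in\dot H^1 .
\end{equation}
\end{proposition}
\begin{proof}
{\it Step 1.} If $v$ is odd, then $N(v)$ is odd and $v'$ is even. Hence $\IP{N(v)}{v'}=0$
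for every translate $v$ of an odd function. For $k\ge1$ the function $D\pi_k(u)\xi$ is a
multiple of $(\pi_ku)'$. Therefore
\begin{equation}\label{exact}
\IP{N(\pi_ku)}{D\pi_k(u)\xi}=DG_k(u)\xi
\end{equation}
holds with $G_k=0$.

Next consider the smooth one-form $\xi\mapsto\IP{N(\Phi(z))}{D\Phi(z)\xi}$ on the disc of
Lemma \ref{l-zero}. Shifts act on the disc as rotations and preserve the form. The form
vanishes in the angular direction $\xi=z'$, because $D\Phi(z)z'=\Phi(z)'$ and $\Phi(z)$ is a
translate of an odd function. So it is the differential of a smooth radial function
vanishing at the origin. Composing this function with $\Pi_\kappa$, we obtain $G_0$ for
which \eqref{exact} holds with $k=0$.

For $0\le k\le n'$ we put $\cG_k(u)=G_k(u)+\IP{N(\pi_ku)}{u-\pi_ku}$. By \eqref{exact},
\begin{equation}\label{DG}
D\cG_k(u)\xi=\IP{N(\pi_ku)}\xi+\IP{DN(\pi_ku)D\pi_k(u)\xi}{u-\pi_ku}.
\end{equation}

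{\it Step 2.} Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,r/4]$, $\chi=1$
on $[r/2,\infty)$ and $|\chi'|\le C/r$. Writing $\alpha_j=\alpha_j(u)$, we define
\[
\cG=\big(1-\chi(\alpha_\kappa/20)\big)\prod_{j\le n'}\big(1-\chi(\alpha_j)\big)\,\cG_0
+\sum_{k=1}^{n'}\chi(\alpha_k)\prod_{j<k}\big(1-\chi(\alpha_j)\big)\,\cG_k .
\]
This is a smooth, shift-invariant functional on $\dot H^1$. The cut-offs and the maps
$\pi_k$ depend only on the Fourier modes of $u$ with index at most $L$. On the support of
the $k$-th cut-off we thus have $\|\pi_ku\|_\infty\le2$ and
$\|D\pi_k(u)\xi\|_\infty\lesssim\|\xi\|_{H^{-2}}$. It follows from \eqref{Nlip} and
\eqref{DG} that
\begin{equation}\label{crude}
|\cG(u)|\lesssim1+\|u\|_{L^2},\qquad|D\cG(u)\xi|\lesssim(1+\|u\|_{L^2})\|\xi\|_{H^{-2}} .
\end{equation}

{\it Step 3.} We claim that for all $u\in\dot H^4$
\begin{equation}\label{key}
|D\cG(u)\xi-\IP{N(u)}\xi|\lesssim K\|R(u)\|_{H^2}\|\xi\|_{H^{-2}} .
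\end{equation}
If $u$ is slow and of type $k$, then $\cG=\cG_k$ near $u$. By \eqref{DG} and \eqref{Nlip}
the left-hand side is $\lesssim\|u-\pi_ku\|_\infty\|\xi\|_{H^{-2}}$, and \eqref{err} gives
the claim. If $u$ is not slow, then by \eqref{crude} and \eqref{apriori} the left-hand side
is $\lesssim(1+\|R(u)\|_{H^2})\|\xi\|_{H^{-2}}$. This suffices, because now
$1\le K\eta^{-1}\|R(u)\|_{H^2}$.

We set $V=\cF-\de\cG$. Its sublevel sets are bounded by \eqref{crude}, and \eqref{key}
implies \eqref{angle} when $p_1$ is large enough.
\end{proof}

\section{Convergence to a steady state}\label{s-conv}

In this section constants may depend on $L$, $\de$ and the solution. We use the standard
local theory of semilinear parabolic equations, see \cite{henry} and \cite[Section 3]{RW}.
For $u_0\in\dot L^2$ the variation of constants formula defines a contraction, for short
times, in the norm $\sup_t(\|u\|_{L^2}+t^{1/12}\|u\|_\infty)$. The solution is smooth for
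$t>0$. The operator $\partial^4e^{t\partial^6}$ maps $\dot H^l$ to $\dot H^{l+1}$ with norm
$O(t^{-5/6})$. Hence a solution that stays bounded in $H^1$ is global, and is bounded in
every $H^l$ for $t\ge1$. Its difference from a steady state $\bar u$ solves a linear
equation with smooth bounded coefficients, so the same smoothing gives
\begin{equation}\label{smooth}
\|u(t+1)-\bar u\|_{H^l}\le C_l\|u(t)-\bar u\|_{H^{-2}},\qquad t\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-main}]
It is enough to treat $L\ge2$ and $|\de|\le L^{-p_1}/K$. Indeed, if $L<2$, then we regard
$u$ as periodic with a period $jL\in[2,4)$, $j\in\bN$, for which $n=0$, and we take $p_0$
large enough. Part (a) is contained in Proposition \ref{p-slow}. We prove (b).

{\it Step 1.} By \eqref{flow} we have $\|u_t\|_{H^{-2}}=\|R(u)\|_{H^2}$ and
$\IP{R(u)}{u_t}=-\|R(u)\|_{H^2}^2$. Thus \eqref{angle} gives
\begin{equation}\label{decay}
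\frac d{dt}V(u(t))\le-\frac12\|R(u(t))\|_{H^2}^2,\qquad t>0 .
\end{equation}
The solution is therefore global, and bounded in every $H^l$ for $t\ge1$. The function
$\|R(u(t))\|_{H^2}^2$ is integrable and Lipschitz on $[1,\infty)$, so it tends to zero. Hence
the $\omega$-limit set consists of steady states. It is connected, so it lies in one family
$\cE$, which is $\{0\}$ or the set of translates of some $v_j^\de$. Let $k$ be the type of
the elements of $\cE$. For large $t$ the function $u(t)$ is slow and of type $k$. Moreover,
$\Theta(t)=V(u(t))-V(\cE)$ decreases to zero.

{\it Step 2.} We claim that for large $t$
\begin{equation}\label{loj}
\Theta(t)^\gamma\le C\|R(u(t))\|_{H^2},
\end{equation}
where $\gamma=3/4$ if $L\in2\pi\bN$ and $\cE=\{0\}$, and $\gamma=1/2$ otherwise.

By \eqref{angle}, $DV$ vanishes on $\cE$. If $k\ge1$, then $\pi_ku\in\cE$, and \eqref{loj}
follows from Taylor's formula and \eqref{err}.

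Let $k=0$. Put $\alpha=\alpha_\kappa(u(t))$ and let $\bar\alpha$ be the value of
$\alpha_\kappa$ on $\cE$. The map $\Pi_\kappa R$ is Lipschitz on bounded subsets of
$L^\infty$, so \eqref{err} and Lemma \ref{l-zero}(b) give
\[
\|R(\pi_0u)\|_{H^2}\le C\alpha|\beta(\alpha)|=C\|\Pi_\kappa R(\pi_0u)\|_\infty
\le C\|R(u)\|_{H^2}.
\]
Taylor's formula at $\pi_0u$, \eqref{angle} and \eqref{err} now yield
$|V(u)-V(\pi_0u)|\le C\|R(u)\|_{H^2}^2$. Integrating \eqref{angle} along the image of a
radius under $\Phi$, we also get
\[
|V(\pi_0u)-V(\cE)|\le C\Big|\int_{\bar\alpha}^\alpha a|\beta(a)|\,da\Big| .
\]
By Lemma \ref{l-zero}(b), the zero of $a\beta(a)$ at $\bar\alpha$ is simple, unless
$\bar\alpha=0$ and $q_\kappa=1$, when it is triple. The right-hand side is therefore at most
$C|\alpha\beta(\alpha)|^{1/\gamma}$. This proves \eqref{loj}.

{\it Step 3.} If $\Theta$ vanishes at some time, then $u$ is stationary from that time on.
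Otherwise \eqref{decay} and \eqref{loj} give, for large $t$,
\[
-\Theta'\ge C^{-1}\Theta^{2\gamma},\qquad
-(\Theta^{1-\gamma})'\ge C^{-1}\|u_t\|_{H^{-2}} .
\]
By the second inequality, $u(t)$ converges to some $\bar u\in\cE$, and
$\|u(t)-\bar u\|_{H^{-2}}\le C\Theta(t)^{1-\gamma}$. By the first, $\Theta$ decays
exponentially if $\gamma=1/2$, and $\Theta(t)=O(t^{-2})$ if $\gamma=3/4$. We conclude by
\eqref{smooth}.
\end{proof}

\section{A non-convergence result}\label{s-wave}

We turn to Theorem \ref{th-wave}. By symmetry we may assume $\de>0$. We first reduce the
problem to an algebraic system, and then solve that system.

\subsection{Reduction to the positions of the kinks}

Let $J$ be even and let $y_0<y_1<\dots<y_J=y_0+1$. Indices are taken modulo $J$. Let
$\sigma$ be the $1$-periodic step function equal to $\sigma_j=(-1)^{j+1}$ on
$(y_j,y_{j+1})$, and let $X=\partial^{-3}P\sigma$, computed on $\bR/\bZ$. Let $g$ be the
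odd, $1$-periodic $C^1$ function given by
\begin{equation}\label{g}
g(y)=y-3y^2+2y^3\quad\hbox{for }0\le y\le1,\qquad\hbox{so that}\quad
g(y+\tfrac12)=2y^3-\tfrac12y\quad\hbox{for }|y|\le\tfrac12 .
\end{equation}
The convolution kernel of $\partial^{-3}P$ on $\bR/\bZ$ is $-g/12$. For real parameters
$\gamma$ and $\lambda$ we define
\[
M(y)=\sum_{j=0}^{J-1}g(y-y_j)+\gamma X(y)+\lambda .
\]
Put $\eps=\sqrt2\de L^2/12$. We look for $L$-periodic solutions of
\begin{equation}\label{profile}
-u''+u^3-u=f[u]:=\eps\lambda+\partial^{-3}P\Big(\frac\de2u^2+\frac{\eps\gamma}{L^3}u\Big).
\end{equation}
Differentiating four times, we see that $u(x-\omega t)$ then solves \eqref{hcch}, with
$\omega=\eps\gamma L^{-3}$.

Let $x_j=Ly_j$ and $\ell_j=x_{j+1}-x_j$. For $\ell>\pi$ define $c(\ell)$ by
$T(c(\ell))=2\ell$. The attraction between the kinks at $x_j$ and $x_{j+1}$ is measured by
\begin{equation}\label{tension}
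t_j=\sigma_j\,\frac{c(\ell_j)^2}{8\eps}.
\end{equation}

\begin{lemma}\label{l-glue}
Let $L\to\infty$ and $\de L^3\to0$, and let $(y_0,\dots,y_{J-1},\gamma,\lambda)$ range over
a compact set of admissible parameters. For large $L$ there is a continuous $L$-periodic
function $u$ which vanishes at each $x_j$, and which has sign $\sigma_j$ and solves
\eqref{profile} on each $(x_j,x_{j+1})$. Uniformly in the parameters,
$u'(x_j\pm)=\sigma_j/\sqrt2+o(1)$ and
\begin{align}
\frac1L\int_\bT u\,dx&=\int_0^1\sigma\,dy+o(1),\label{mass}\\
\frac{\sigma_j}{4\eps}\big(u'(x_j+)^2-u'(x_j-)^2\big)&=M(y_j)-t_{j-1}-t_j+o(1).\label{jump}
\end{align}
The left-hand sides are continuous in the parameters. If $\sigma$ is odd and
$\gamma=\lambda=0$, then $u$ is odd.
\end{lemma}
\begin{proof}
{\it Step 1.} Let $\ell$ be large, $c=c(\ell)$, and let $\phi$ be the restriction of $U_c$
to $[0,\ell]$. Consider $\cL=-\partial^2+3\phi^2-1$ with Dirichlet conditions. Using
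\eqref{Uc} we compute
\[
\cL\phi=2\phi^3,\qquad\cL(2\phi-\phi^2)=4\phi^3-3\phi^2+1-c^2\ge\tfrac34-c^2\ge\tfrac12 .
\]
By the first identity the principal eigenvalue of $\cL$ is positive, so $\cL$ is invertible
and obeys the maximum principle. The second then gives, for $w(0)=w(\ell)=0$,
\begin{equation}\label{barrier}
|w|\le4\phi\,\|\cL w\|_\infty .
\end{equation}
Since $\cL\phi'=0$, $\phi''(0)=\phi'(\ell/2)=0$ and $|\phi''(\ell/2)|\le c$, integration by
parts yields
\begin{equation}\label{slope}
\phi'(0)w'(0)=\int_0^{\ell/2}\phi'\,\cL w\,dx+O(c\|w\|_\infty).
\end{equation}
As $\ell\to\infty$, $\phi$ converges to $\tanh(x/\sqrt2)$ locally uniformly. Hence the
positive measures $\phi'\,dx$ on $[0,\ell/2]$ form a tight family, and their mass tends to
one.

{\it Step 2.} Let $U=\sigma_jU_{c(\ell_j)}(\cdot-x_j)$ on $[x_j,x_{j+1}]$. Then
$U(L\,\cdot)-\sigma\to0$ in $L^1(0,1)$. By \eqref{Uc} we have
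$1-U^2=\sqrt2|U'|+O(c(\ell_j))$, and $Lc(\ell_j)\to0$ by \eqref{period}. So the measure
$L(1-U(Ly)^2)\,dy$ concentrates at the points $y_j$, with limiting mass $2\sqrt2$ at each.
The kernel $g$ is Lipschitz, and therefore
\[
f[U]=\eps M(\cdot/L)+o(\eps)\qquad\hbox{uniformly}.
\]

{\it Step 3.} We seek $u=U+w$ with $w(x_j)=0$ for all $j$. On each interval \eqref{profile}
becomes
\[
\cL w=f[U+w]-3Uw^2-w^3 .
\]
On bounded subsets of $L^\infty$ the map $f$ has Lipschitz constant $O(\de L^3)=o(1)$. By
\eqref{barrier} and the contraction principle there is a unique solution in a ball
$\|w\|_\infty\le C\eps$. It satisfies $|w|\le C\eps|U|$ and $\cL w=\eps M(\cdot/L)+o(\eps)$.
This gives the sign of $u$ and \eqref{mass}. From \eqref{slope} and its mirror image we get
\[
\tfrac12u'(x_j+)^2=\tfrac14\big(1-c(\ell_j)^2\big)+\sigma_j\eps M(y_j)+o(\eps),\qquad
\tfrac12u'(x_j-)^2=\tfrac14\big(1-c(\ell_{j-1})^2\big)-\sigma_j\eps M(y_j)+o(\eps),
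\]
as well as $w'(x_j\pm)=O(\eps)$. Subtraction gives \eqref{jump}. Continuity in the
parameters follows from the contraction principle after rescaling each interval to $[0,1]$.
Oddness follows from uniqueness.
\end{proof}

If the left-hand sides of \eqref{jump} vanish, then $u\in C^1$, and so $u$ is a smooth
solution of \eqref{profile}.

From now on we suppose that $L\to\infty$ and $L^{-1}\log(1/\de)\to\sqrt2s>0$. Then
\eqref{period} has two consequences. First, we may prescribe $\sigma_jt_j$ in a compact
subset of $(0,\infty)$ and define $\ell_j$ by \eqref{tension}; in that case $\ell_j/L\to s$
uniformly. Second, if $\ell_j/L$ stays above a constant larger than $s$, then $t_j\to0$.

\subsection{An asymmetric configuration of eight kinks}

We take $J=8$ and
\begin{equation}\label{config}
(y_0,\dots,y_7)=(-3s,\,-2s,\,-s,\,0,\,s,\,2s+z,\,3s+z,\,b).
\end{equation}
The intervals with index in $\Sigma=\{0,1,2,3,5\}$ have length $s$. Accordingly we put
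$t_4=t_6=t_7=0$ and consider the nine equations
\begin{equation}\label{system}
\int_0^1\sigma\,dy=0,\qquad M(y_j)-t_{j-1}-t_j=0\quad(j=0,\dots,7)
\end{equation}
for the nine unknowns $b,\gamma,z,\lambda$ and $(t_j)_{j\in\Sigma}$.

\begin{lemma}\label{l-alg}
There is $s_0<s_1=13/118$ such that for each $s\in(s_0,s_1)$ the system \eqref{system} has a
solution with invertible Jacobian, at which $\gamma<0$, $\sigma_jt_j>0$ for $j\in\Sigma$,
and $y_{j+1}-y_j>s$ for $j\notin\Sigma$.
\end{lemma}
\begin{proof}
Write $M_j=M(y_j)$. Taking linear combinations, we see that \eqref{system} is equivalent to
\begin{equation}\label{four}
1-2b=0,\qquad\sum_j\sigma_jM_j=0,\qquad F:=M_5-M_6=0,\qquad M_7=0,
\end{equation}
together with
\[
t_0=M_0,\qquad t_1=M_1-M_0,\qquad t_2=M_2-t_1,\qquad t_3=M_3-t_2,\qquad t_5=M_6 .
\]
The first three equations in \eqref{four} do not contain $\lambda$. We solve the four
equations in turn for $b$, $\gamma$, $z$ and $\lambda$. If the relevant derivative is
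non-zero at each stage, then the Jacobian is invertible. This is clear for $b=1/2$ and for
$\lambda$.

{\it Step 1.} The coefficient of $\gamma$ in the second equation is
\[
\sum_j\sigma_jX(y_j)=-\frac12\int_0^1X'\sigma\,dy=\frac12\int_0^1(X'')^2\,dy>0 .
\]
The remaining term is
$\sum_{i,j}\sigma_jg(y_j-y_i)=2\sum_{j\ \mathrm{odd},\ i\ \mathrm{even}}g(y_j-y_i)$. It
vanishes for $z=0$ by symmetry. After cancellations, its part that depends on $z$ is
$2g(s+z)+2g(\frac12-3s-z)$. Using \eqref{g}, we find that the second equation reads
\begin{equation}\label{gamma}
3(1+4s)\,z\,(1-8s-2z)+\frac\gamma2\int_0^1(X'')^2\,dy=0 .
\end{equation}
This defines a smooth function $\gamma(z,s)$ near $(0,s_1)$, with $\gamma=0$ and
$\partial_z\gamma<0$ at $z=0$. We eliminate $\lambda$ by $M_7=0$. Then $F$ and the $t_j$
become smooth functions of $(z,s)$.

{\it Step 2.} For $z=0$ we have $\gamma=\lambda=0$, and $M$ is odd. From \eqref{g} we
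compute
\begin{align*}
M(s)&=g(3s)+g(4s)+g(s+\tfrac12)=\tfrac12s(1-8s)(13-46s),\\
M(2s)&=\textstyle\sum_{i=2}^5g(is)+g(2s+\tfrac12)=s(1-8s)(13-58s),\\
M(3s)&=\textstyle\sum_{i=1}^6g(is)+g(3s+\tfrac12)=\tfrac{39}2s(1-8s)(1-6s).
\end{align*}
Hence
\begin{equation}\label{F0}
F(0,s)=-t_1(0,s)=M(2s)-M(3s)=\tfrac12s(1-8s)(118s-13).
\end{equation}
At $(0,s_1)$ we thus have $F=t_1=0$ and $\partial_sF>0$. At this point also
$t_5=-t_0=M(3s)>0$ and $t_3=-t_2=M(s)>0$. These four numbers have the required signs, and
keep them nearby.

{\it Step 3.} We now differentiate in $z$. For $z=0$ the function $X$ is even. Put
$\Delta=X(3s)-X(2s)$. Since $\gamma=0$ at $z=0$, we obtain there
\begin{align*}
\partial_zF&=g'(s)-g'(6s)+g'(2s+\tfrac12)-g'(3s+\tfrac12)-\Delta\,\partial_z\gamma
=30s(1-8s)-\Delta\,\partial_z\gamma,\\
\partial_zt_1&=g'(6s)-g'(4s)-\Delta\,\partial_z\gamma=12s(10s-1)-\Delta\,\partial_z\gamma .
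\end{align*}
The function $X''$ is even and has zero mean. It has slopes $1,-1,1,-1$ between the points
$0,s,2s,3s,\frac12$. This gives $X''(0)=(\frac12-4s)^2-4s^2$, and
$X'(y)=X''(0)y+s^2+\frac12(y-2s)^2$ on $[2s,3s]$. Thus at $s=s_1$
\[
\frac{\Delta}{s^2}=\frac52X''(0)+\frac76s=-\frac52\cdot\frac{627}{118^2}+\frac{91}{6\cdot118}
=\frac{1333}{6\cdot118^2}>0 .
\]
As $\frac1{10}<s_1<\frac18$, both $\partial_zF$ and $\partial_zt_1$ are positive at
$(0,s_1)$.

By the implicit function theorem, $F=0$ has a solution $z(s)$ with $z(s_1)=0$ and
$z'(s_1)<0$. For $s$ slightly below $s_1$ we have $z(s)>0$, and so $\gamma<0$. By
\eqref{F0} the function $F+t_1$ vanishes for $z=0$, and it is strictly increasing in $z$
near $(0,s_1)$. Hence $t_1=F+t_1>0$ at $(z(s),s)$. Finally, the three remaining intervals
have lengths $s+z$, $\frac12-3s-z$ and $\frac12-3s$, all of which exceed $s$.
\end{proof}

\subsection{Proof of Theorem \ref{th-wave}}

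{\it Part (a).} We use Lemma \ref{l-glue} with $\sigma$ odd and $\gamma=\lambda=0$. Then $u$
is odd about $0$ and about $L/2$. So it has zero mean, and it is $C^1$ at these two points.

For $J=2$ and $(y_0,y_1)=(0,\frac12)$ there is nothing left to check. We obtain a steady
state with exactly two zeros on $\bT$.

Next take $J=4$ and the points $(-\ell/L,0,\ell/L,\frac12)$, where $\ell=\ell_1$ is
determined by a parameter $t_1>0$. By oddness only the condition at $y_2$ remains. Since
$\frac12-s>s$, we have $t_2\to0$. The right-hand side of \eqref{jump} for $j=2$ therefore
tends to
\[
g(s)+g(2s)+g(s+\tfrac12)-t_1=\tfrac52s(1-2s)(1-4s)-t_1 ,
\]
locally uniformly in $t_1>0$. This limit changes sign, so for large $L$ the intermediate
value theorem gives a steady state with exactly four zeros. Its two intervals of positivity
have different lengths. Thus both states have principal period $L$, and they are not
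translates of each other.

{\it Part (b).} By compactness of $I$ it suffices to consider a sequence along which
$L\to\infty$ and $L^{-1}\log(1/\de)\to\sqrt2s$ with $s\in(s_0,s_1)$. Let the nine unknowns
range over a small closed ball centred at the solution from Lemma \ref{l-alg}. We choose the
ball so that it contains no other solution and the strict inequalities of that lemma hold on
it.

For each point of the ball we define $\ell_j$, $j\in\Sigma$, by \eqref{tension}. We set
$y_3=0$, $y_5=2s+z$ and $y_7=b$, and determine the other $y_j$ from these five lengths. The
resulting points converge to \eqref{config}, and $t_4,t_6,t_7\to0$, uniformly on the ball.
By Lemma \ref{l-glue}, the left-hand sides of \eqref{mass} and \eqref{jump} define
continuous maps from the ball to $\bR^9$, which converge uniformly to the map in
\eqref{system}. The latter has Brouwer degree $\pm1$ with respect to zero. So for large $L$
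our map has a zero. The corresponding $u$ is a smooth solution of \eqref{profile} with zero
mean and eight zeros. Its speed $\omega=\eps\gamma L^{-3}$ is negative.

{\it Part (c).} By (b) there are $0<b_1<b_2$ such that, for all small $\de$, a travelling
wave exists for every length in $[b_1\log(1/\de),\,b_2\log(1/\de)]$. A wave of period $L'$
also has period $jL'$ for all $j\in\bN$. The integer multiples of this interval cover all
$L\ge\frac{b_1b_2}{b_2-b_1}\log(1/\de)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $b<2\sqrt2$ and $|\de|$ is small, then \eqref{small} holds for all
$L\le b\log(1/|\de|)$. This gives the lower bound. The upper bound follows from Theorem
\ref{th-wave}(b) on letting $s\uparrow s_1$, because $1/(\sqrt2s_1)=59\sqrt2/13$.
\end{proof}

\end{document}
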